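\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Killing spinors and hypersurfaces without the Einstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Killing spinor on a pseudo-Riemannian manifold, Einstein or not, induces a so-called weakly harmful structure on each nondegenerate hypersurface. We determine the signatures and Killing numbers for which every real analytic weakly harmful structure arises in this way, and give counterexamples in all other cases.

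In any signature, we show that the real analytic extensions of a given structure correspond to the solutions of a linear system on a canonical Ricci soliton. When the spinor is annihilated by a transverse null vector field, we construct an extension from smooth data.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C27; \emph{Secondary} 53B30, 53C25, 53C50, 35A10}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
Let $(Z,h)$ be a pseudo-Riemannian spin manifold. A nonzero spinor $\Psi$ is called Killing when
\begin{equation}\label{eqn:killing}
\nabla_X\Psi=\lambda X\cdot\Psi
\end{equation}
for a constant $\lambda$, the Killing number, which is then real or purely imaginary. A definite metric with a Killing spinor is Einstein. For an indefinite metric, the traceless Ricci operator is only forced to take values in the totally null space
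\[N=\{X\mid X\cdot\Psi=0\},\]
and it need not vanish (see \cite{Bohle,Bryant}).

On a nondegenerate hypersurface $(M,g)$ with Weingarten operator $A$, a parallel spinor restricts to a generalized Killing spinor. B\"ar, Gauduchon and Moroianu \cite{BGM} proved the converse when $A$ is a Codazzi tensor, and left the general case open. For Riemannian $Z$ it was settled in \cite{AMM}: real analytic data extend, whereas smooth data may not. For space-like hypersurfaces in Lorentzian manifolds, parallel null spinors were treated in \cite{BLL} for analytic data and in \cite{Lischewski} for smooth data; an explicit solution due to Chru\'sciel is described in \cite{AG}. In the same signature, Hirsch and Zhang \cite[Theorem 6.2]{HZ} extend imaginary Killing spinors, and Shahbazi \cite{Shahbazi} treats connections with skew torsion in dimension four.

In arbitrary signature, the strongest result known to us is due to Conti and Segnan Dalmasso \cite{CS}. They call the geometry induced on $M$ by \eqref{eqn:killing} a \emph{weakly harmful structure}, real or imaginary according to whether the normal is space-like or time-like, and they call it \emph{harmful} if
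\begin{equation}\label{eqn:harmful}
d\tr A+\delta A=0.
\end{equation}
Their main theorem \cite[Theorem 5.4]{CS} states that a real analytic harmful structure extends to an Einstein manifold with a Killing spinor. Condition \eqref{eqn:harmful} is automatic for real structures on Riemannian manifolds, but in general it is an additional hypothesis, which fails on hypersurfaces of non-Einstein manifolds.

\smallskip
In this paper we determine exactly when this hypothesis can be dropped. Let $g$ have signature $(p,q)$. We prove that \emph{every real analytic real weakly harmful structure with Killing number $\lambda$ extends to a manifold with a Killing spinor if and only if}
\begin{itemize}
\item $pq=0$; or
\item \emph{$\lambda$ is real and nonzero, and either $q=1$ or $(p,q)\in\{(1,3),(1,5),(1,7)\}$}
\end{itemize}
(Theorem~\ref{thm:classification}). The imaginary case follows by reversing the sign of the metric. The same theorem answers the question of \cite{BGM} for analytic data: generalized Killing spinors always extend if and only if $pq=0$ or $(p,q)\in\{(1,2),(1,4),(1,6)\}$. In each of the other cases we give an explicit structure with no smooth extension near some point, whatever the Weingarten operator.

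It remains to decide which individual structures extend. We show that every analytic structure with $\lambda=0$ embeds canonically in a steady Ricci soliton, on which the spinor is recurrent (Theorem~\ref{thm:soliton}). The analytic extensions with a parallel spinor then correspond bijectively to the solutions of a linear divergence equation, and a cone construction gives a similar statement for $\lambda\neq0$ (Theorem~\ref{thm:criterion}). This criterion has no hypothesis besides analyticity, and it contains the theorem of \cite{CS}.

Finally, if $N$ contains a vector field transverse to $M$, then neither \eqref{eqn:harmful} nor analyticity is needed (Theorem~\ref{thm:smooth}). This extends the existence result of \cite{Lischewski} to all signatures and all Killing numbers. We do not obtain a complete characterization for smooth data.

\smallskip
The construction for smooth data is modelled on the Killing development of \cite{BC}, followed by a deformation of Kerr--Schild type. Divergence-free symmetric tensors along $N$ already occur in the normal forms for parallel pure spinors of \cite{Kath,Bryant}. The idea of absorbing the Einstein constraints into an auxiliary vector field comes from the Z4 system \cite{Z4}, and the propagation of the spinor equation follows the strategy of \cite{AMM,CS}.

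\section{Weakly harmful structures and null vectors}
In this section we describe a weakly harmful structure by a single spinor, and relate \eqref{eqn:harmful} to the vectors that annihilate it.

Throughout, $(M,g)$ is a connected spin manifold of dimension $n=p+q\geq2$, with $p$ positive directions. All objects are smooth, and analytic means real analytic. Spinors are complex, and $v\cdot w+w\cdot v=-2h(v,w)$. The skew endomorphism $v\wedge w\colon X\mapsto h(v,X)w-h(w,X)v$ acts on spinors as $\frac14(v\cdot w-w\cdot v)$. We set $\kappa=4\lambda^2\in\R$.

Fix $\varepsilon=\pm1$, and let $\T=TM\oplus\R\nu$ be the orthogonal sum with $\langle\nu,\nu\rangle=\varepsilon$. A symmetric tensor $A$ defines a metric connection $D$ on $\T$, and hence on its spinor bundle, by
\begin{gather*}
D_XY=\nabla^M_XY+g(AX,Y)\nu,\qquad D_X\nu=-\varepsilon AX,\\
D_X\Psi=\nabla^M_X\Psi-\tfrac12\nu\cdot AX\cdot\Psi.
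\end{gather*}
The system imposed in \cite[Section 3]{CS} on a pair $(\phi,\psi)$ is equivalent to
\begin{equation}\label{eqn:weak}
D_X\Psi=\lambda X\cdot\Psi,\qquad X\in TM,
\end{equation}
where $\Psi=\psi$ for $n$ even and $\Psi=\psi-\nu\cdot\phi$ for $n$ odd. We call any nonzero solution of \eqref{eqn:weak} a \emph{weakly harmful structure}, real if $\varepsilon=1$ and imaginary if $\varepsilon=-1$. Such a $\Psi$ has no zeros. For $n$ odd, \cite{CS} requires both chiral components to have no zeros; we do not need this, but we will arrange it in the counterexamples. Generalized Killing spinors are the case where $\varepsilon=1$, $\lambda=0$ and, if $n$ is odd, $\Psi$ has positive chirality.

We say that a metric $h$ on a manifold $Z$ containing $M$ as a hypersurface \emph{induces} $(g,A)$ if $TZ|_M$, with its metric and connection, is identified with $(\T,D)$. An \emph{extension} is such a metric together with a solution of \eqref{eqn:killing} restricting to $\Psi$. Two extensions are identified if they are isometric near $M$ by a map that fixes $M$ and $\nu$. Reversing the sign of all metrics interchanges real and imaginary structures, exchanges $p$ and $q$, and multiplies $\lambda$ by $\pm i$ (see \cite[Section 2]{CRS}).

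The \emph{annihilator} $N$ of $\Psi$ is the space of real vectors $X$, in $\T$ or $TZ$, with $X\cdot\Psi=0$. It is totally null. We denote by $S^2N$ the space of symmetric endomorphisms with image in $N$, which we also view as bilinear forms. They vanish on $N^\perp$, so their squares and traces are zero.

On $(Z,h)$, let $\tilde R$ be the curvature of $\tilde\nabla_X=\nabla_X-\lambda X\cdot{}$, and set $E=\Ric-n\kappa\id$. If $\{e_k\}$ is an orthonormal frame and $\epsilon_k=h(e_k,e_k)$, every spinor $\Phi$ satisfies the standard identity (see \cite{BFGK})
\begin{equation}\label{eqn:ricci}
\sum_k\epsilon_ke_k\cdot\tilde R(e_k,X)\Phi=\tfrac12E(X)\cdot\Phi.
\end{equation}
Choose any metric $h$ inducing $(g,A)$, and define a section of $\T$ by
\[J=E(\nu)-\tfrac12(\tr E)\nu.\]
By the Gauss and Codazzi equations, $J$ does not depend on $h$, and its tangential part is $\pm(d\tr A+\delta A)$. Koiso's theorem states that if $g$ and $A$ are analytic and $J=0$, then some analytic metric with $E=0$ induces $(g,A)$; see \cite{Koiso} and \cite[Section 2]{CS}.

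\begin{lemma}\label{lemma:J}
A weakly harmful structure satisfies $J\cdot\Psi=0$, and it is harmful if and only if $J=0$. If it has an extension, then $J_x=0$ at every point where $N_x\subset T_xM$.
\end{lemma}
\begin{proof}
By \eqref{eqn:weak}, $\tilde R(X,Y)\Psi=0$ for $X,Y\in TM$. Let $\{e_j\}$ be an orthonormal frame of $M$ and $P_j=\tilde R(\nu,e_j)\Psi$. Then \eqref{eqn:ricci} gives
\[E(e_j)\cdot\Psi=2\varepsilon\nu\cdot P_j,\qquad E(\nu)\cdot\Psi=-2\sum\epsilon_je_j\cdot P_j.\]
Hence
\[-(\tr E)\Psi=\sum\epsilon_je_j\cdot E(e_j)\cdot\Psi+\varepsilon\nu\cdot E(\nu)\cdot\Psi=2\varepsilon\nu\cdot E(\nu)\cdot\Psi,\]
and multiplying by $\nu$ gives $J\cdot\Psi=0$. Thus $J$ is null, so it vanishes whenever its tangential part does.

On an extension, \eqref{eqn:ricci} shows that $E\in S^2N$. Therefore $J=E(\nu)$, which is zero where $\nu\in N^\perp$.
\end{proof}

For $\lambda\neq0$ we use the cone construction of \cite{Bar}. Let $\hat Z=\R_+\times Z$, with the metric $\kappa^{-1}dr^2+r^2h$; its Euler field $\xi=r\partial_r$ satisfies $\hat\nabla\xi=\id$. The spinors of $Z$ can be identified with the spinors of $\hat Z$ along $\{r=1\}$, of one chirality if $\dim\hat Z$ is even, in such a way that $X\in TZ$ acts as $-2\lambda\,\xi\cdot X$. Then $\hat\nabla_X=\nabla_X+\frac\kappa2\xi\cdot X=\tilde\nabla_X$, so Killing spinors on $Z$ correspond to parallel spinors on $\hat Z$.

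In the same way, a solution of \eqref{eqn:weak} gives a weakly harmful structure with Killing number zero on the cone $\hat M$. The extensions of $M$ correspond to those extensions of $\hat M$ that are cones, with Euler field extending that of $\hat M$. The annihilator $\hat N$ on $\hat M$ is a parallel subbundle, and along $\{r=1\}$ we have
\begin{equation}\label{eqn:Nhat}
\hat N=\{X+a\xi\mid X\in\T,\ a\in\R,\ 2\lambda X\cdot\Psi=-a\Psi\},\qquad N=\hat N\cap\xi^\perp.
\end{equation}

If $\lambda=0$, then $N$ itself is a parallel subbundle, and we set
\[m=\rk N,\qquad\rho=\langle\cdot,\nu\rangle\colon N\to\R.\]
If $\lambda\neq0$, we set
\[m=\max(\rk\hat N-1,0),\qquad\rho=(\langle\cdot,\xi\rangle,\langle\cdot,\nu\rangle)\colon\hat N\to\R^2.\]
Let $M^\circ\subset M$ be the open set on which $\rho$ is onto. A \emph{transverse null field} is a section $V$ of $\T$ such that $V\cdot\Psi=0$ and $\langle V,\nu\rangle$ has no zeros.

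\begin{lemma}\label{lemma:nullity}
For a weakly harmful structure, the following hold:
\begin{enumerate}
\item there is a dense open set on which $\dim N=m$ and, if $\lambda\neq0$ and $\hat N\neq0$, $\hat N\not\subset\xi^\perp$;
\item if $m=0$, the structure is harmful;
\item there is a transverse null field on $M^\circ$, analytic if the structure is;
\item if $m>\min(p,q)$, then $M^\circ=M$;
\item if $M^\circ$ is empty, then $N\subset TM$ on a dense open set.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, we may assume $\lambda\neq0$. Suppose $\hat N\subset\xi^\perp$ on an open subset of $M$, and let $w$ be a section of $\hat N$ there. Since $\hat N$ is parallel, $0=X\langle w,\xi\rangle=\langle w,X\rangle$ for all $X\in TM$. Thus $w$ is a null multiple of $\nu$, so $\hat N=0$. Now 1 follows from \eqref{eqn:Nhat}, and 2 follows from 1 and Lemma~\ref{lemma:J}.

For 3, apply a right inverse of $\rho$ to $1$ or to $(0,1)$; in the analytic case, an analytic right inverse exists by Cartan's Theorem~B. For 4, observe that $\ker\rho_x$ is a totally null subspace of $T_xM$, so its dimension is at most $\min(p,q)$.

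Statement 5 is clear if $\lambda=0$ or $\hat N=0$. Otherwise, on the set given by 1, the second component of $\rho$ is a multiple of the first, and so it vanishes on $N$.
\end{proof}

\section{Null deformations}
In this section we compute how the covariant derivative of a spinor changes when the geometry is modified in the directions of $N$. Notice that if a nowhere vanishing spinor is recurrent for a metric connection $D$, meaning that $D\Psi=\beta\otimes\Psi$, then $N$ is a $D$-parallel subbundle.

\begin{lemma}\label{lemma:torsion}
Let $D$ be a metric connection on $(Z,h)$ and $\Psi$ a nowhere vanishing spinor with $D\Psi=\beta_0\otimes\Psi$. Assume that the torsion $T$ of $D$ takes values in $N$, and that the cyclic sum of $\tau(X,Y,W)=h(T(X,Y),W)$ is zero. Then the Levi-Civita connection satisfies
\[h(\nabla_WX-D_WX,Y)=\tau(X,Y,W),\qquad\nabla\Psi=(\beta_0+\beta)\otimes\Psi,\]
where
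\[\beta(W)=\tfrac12\sum_i\tau(v_i,u_i,W),\]
$\{v_i\}$ is a local frame of $N$ and $h(v_i,u_j)=\delta_{ij}$. In particular, $\beta^\sharp\in N$.
\end{lemma}
\begin{proof}
Define skew endomorphisms $\alpha_W$ by $h(\alpha_WX,Y)=\tau(X,Y,W)$. The cyclic identity gives $\alpha_XY-\alpha_YX=-T(X,Y)$, so $\nabla=D+\alpha$.

Since $\tau(X,Y,W)=0$ for $W\in N^\perp$, the cyclic identity also shows that $\tau(X,Y,W)=0$ for $X,Y\in N^\perp$. Hence $\alpha_W=\sum v_i\wedge Y_i$ for some vectors $Y_i$. As $v_i\cdot\Psi=0$, this acts on $\Psi$ as multiplication by
\[-\tfrac12\sum h(v_i,Y_i)=\tfrac12\tr(\alpha_W|_N)=\beta(W).\qedhere\]
\end{proof}

Given a section $S$ of $S^2N$, we write
\[h_S=h+2S,\qquad(\Div S)(W)=\tr\bigl(X\mapsto(\nabla_XS)W\bigr).\]
Since $S^2=0$, the map $\id+S$ is an isometry from $(TZ,h_S)$ to $(TZ,h)$, equal to the identity on $N^\perp$. We use it to identify spinors. Then $N$ and $S^2N$ are the same for the two metrics, and the deformation by $-S$ undoes the deformation by $S$.

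\begin{lemma}\label{lemma:KS}
If $\nabla\Psi=\beta\otimes\Psi$ and $S$ is a section of $S^2N$, then the Levi-Civita connection of $h_S$ satisfies
\[\nabla^S\Psi=(\beta+\tfrac12\Div S)\otimes\Psi,\]
and $(\Div S)^\sharp\in N$.
\end{lemma}
\begin{proof}
The connection $D=(\id+S)^{-1}\circ\nabla\circ(\id+S)$ preserves $h_S$, and $D\Psi=\beta\otimes\Psi$. As $N$ is parallel, $\nabla_XS$ lies in $S^2N$. Therefore the torsion of $D$ is $(\nabla_XS)Y-(\nabla_YS)X\in N$, and
\[\tau(X,Y,W)=(\nabla_XS)(Y,W)-(\nabla_YS)(X,W)\]
has zero cyclic sum. Finally, $\sum\tau(v_i,u_i,W)=\sum(\nabla_{v_i}S)(u_i,W)=(\Div S)(W)$, and Lemma~\ref{lemma:torsion} applies.
\end{proof}

\section{Embedding along a transverse null field}
In this section we construct extensions by solving linear ordinary differential equations. We write $S=O(t^2)$ when $S$ and its first derivatives vanish along $M=\{t=0\}$; in that case $h$ and $h_S$ induce the same data on $M$.

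\begin{theorem}\label{thm:smooth}
A smooth weakly harmful structure with a transverse null field $V$ has an extension, for every signature, type and Killing number. If the structure and $V$ are analytic, so is the extension.
\end{theorem}
\begin{proof}
Assume first that $\lambda=0$. Pull back $\T$, $D$, $\Psi$ and $V$ by the projection $\pi\colon M\times\R\to M$. Regard $d\pi$ as a $\T$-valued one-form; then $d^Dd\pi=0$, because $A$ is symmetric. Set
\[\theta=d\pi+D(tV)=d\pi+dt\otimes V+t\,DV.\]
Since $V$ is transverse, $\theta\colon TZ\to\pi^*\T$ is an isomorphism on a neighbourhood $Z$ of $M\times\{0\}$, which we choose to meet each line $\{x\}\times\R$ in an interval. We identify the two bundles by $\theta$. Then $Z$ carries a metric $h$ and a metric connection $D$ with $D\Psi=0$, and $\partial_t=V$.

The torsion of $D$ is $d^D\theta=tR^DV$, which takes values in $N$. As $\theta-d\pi$ also takes values in $N$,
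\begin{equation}\label{eqn:tau}
\tau(X,Y,W)=t\langle R^D(X,Y)V,d\pi(W)\rangle=-t\langle V,R^D(X,Y)d\pi(W)\rangle.
\end{equation}
The cyclic sum is zero, since $R^D\wedge d\pi=d^Dd^Dd\pi=0$. By Lemma~\ref{lemma:torsion}, $\nabla\Psi=\beta\otimes\Psi$ with $\beta^\sharp\in N$, and $\nabla_VV=D_{\partial_t}V=0$. Along $M$ we have $\tau=0$, so $\beta$ vanishes there and $h$ induces $(g,A)$.

We now remove $\beta$. Let the section $U$ of $N$ and the function $f$ be the solutions, vanishing at $t=0$, of
\[
\begin{cases}
\nabla_VU+\nabla_UV+(\Div V)U=-2\beta^\sharp\\
V(f)+(\Div V)f=-\Div U.
\end{cases}
\]
These are linear ordinary differential equations in $t$, to be solved in this order; the first is an equation in $N$ because $N$ is parallel. Since $\beta$ vanishes at $t=0$, we get $U=O(t^2)$, and then $f=O(t^2)$. The section
\[S=V\otimes U+U\otimes V+fV\otimes V\]
of $S^2N$ satisfies $S=O(t^2)$ and $\Div S=-2\beta$. By Lemma~\ref{lemma:KS}, $h_S$ is an extension.

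If $\lambda\neq0$, we apply this construction to $\hat M$, extending $V$ so that it is invariant under the dilations $r\mapsto cr$. By uniqueness for the differential equations, both $h$ and $h_S$ are homogeneous of degree two. It remains to prove that $h_S(r\partial_r,\cdot)=\kappa^{-1}r\,dr$, for then $h_S$ is a cone.

Here $d\pi=D\xi$, so $\theta=D(\xi+tV)$ and $\theta(r\partial_r)=\xi+tV$. As $V$ is null and orthogonal to $\xi$,
\[h(r\partial_r,\cdot)=\tfrac12d\langle\xi+tV,\xi+tV\rangle=\kappa^{-1}r\,dr.\]
Thus $h$ is a cone, and $\nabla(r\partial_r)=\id$. Moreover $R^D\xi=d^Dd\pi=0$, so \eqref{eqn:tau} gives $\beta(r\partial_r)=0$. We have $S(r\partial_r)=\varphi V$ with $\varphi=h(U,r\partial_r)$, and
\[V(\varphi)+(\Div V)\varphi=\Div\bigl(S(r\partial_r)\bigr)=-2\beta(r\partial_r)+\tr S=0.\]
Since $\varphi$ vanishes at $t=0$, it vanishes identically, as required. Every step preserves analyticity.
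\end{proof}

For instance, taking $V=J$ shows that a smooth weakly harmful structure extends on the set where $\langle J,\nu\rangle\neq0$, that is, wherever the scalar Einstein constraint fails.

The next corollary settles the smooth Lorentzian problem raised in the introduction of \cite{CS}, for all $\lambda$ at once. For $\lambda=0$ and for $\lambda$ imaginary, see also \cite{Lischewski,AG} and \cite{HZ}.

\begin{corollary}\label{cor:lorentz}
Every smooth imaginary weakly harmful structure on a Riemannian manifold extends to a Lorentzian manifold with a Killing spinor. If the structure is harmful, the extension can be taken to be Einstein.
\end{corollary}
\begin{proof}
If the structure is not harmful, then $m>0=\min(p,q)$, and we conclude by Lemma~\ref{lemma:nullity} and Theorem~\ref{thm:smooth}.

If $J=0$, the Einstein constraints hold, so $M$ is a Cauchy hypersurface in a globally hyperbolic manifold with $E=0$ that induces $(g,A)$ (see \cite{CB}). On such a manifold, the Cauchy problem for an operator of Dirac type has a unique smooth solution (see \cite{Muehlhoff}; compact support is not needed, by finite propagation speed). Extend $\Psi$ so that $L=\tilde\nabla\Psi$ satisfies $\sum\epsilon_ke_k\cdot L(e_k)=0$. Together with \eqref{eqn:weak}, this gives $L=0$ along $M$. Substitute
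\[\tilde R(Y,X)\Psi=(\nabla_YL)(X)-(\nabla_XL)(Y)-\lambda Y\cdot L(X)+\lambda X\cdot L(Y)\]
in \eqref{eqn:ricci}. The second term contributes $\nabla_X\sum\epsilon_ke_k\cdot L(e_k)=0$, so $\sum\epsilon_ke_k\cdot\nabla_{e_k}L$ is an algebraic linear function of $L$. By uniqueness, $L=0$.
\end{proof}

\section{Embedding into a Ricci soliton}
In this section we describe all analytic extensions of an arbitrary analytic weakly harmful structure. Given a metric $h$ and a vector field $B$, we write
\[\beta=B^\flat,\qquad K=\Ric-2\Lie_Bh,\]
so that $K=0$ is the equation of a steady Ricci soliton.

\begin{lemma}\label{lemma:soliton}
Let $g$ and $A$ be analytic. There is a unique germ along $M$ of an analytic pair $(h,B)$ on $M\times\R$ such that $h=\varepsilon dt^2+g_t$ induces $(g,A)$, $B$ vanishes along $M$, and $K=0$. It satisfies $2\nabla_\nu B=J$ along $M$, where $J$ is computed with $\lambda=0$.
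\end{lemma}
\begin{proof}
Put $\nu=\partial_t$. The equation $K=0$ is equivalent to the vanishing of the tangential part of $K$ together with $K(\nu)-\frac12(\tr K)\nu=0$. Denote by $\partial$ the derivatives in coordinates on $M$. The tangential part of $\Ric$ is $-\frac\varepsilon2\ddot g$ plus terms without $\ddot g$, and that of $\Lie_Bh$ does not contain $\dot\beta$. By the Gauss and Codazzi equations, $\Ric(\nu)-\frac12(\tr\Ric)\nu$ does not contain $\ddot g$, while the same expression formed with $2\Lie_Bh$ is $2\dot\beta$ plus terms linear in $\beta$ and $\partial\beta$. Thus $K=0$ takes the form
\[
\begin{cases}
\ddot g=F_1(g,\partial g,\partial^2g,\dot g,\beta,\partial\beta)\\
\dot\beta=F_2(g,\partial g,\partial^2g,\dot g,\partial\dot g,\beta,\partial\beta),
\end{cases}
\]
with $F_1,F_2$ analytic, and $2F_2=J^\flat$ at $t=0$. This is a first order Cauchy--Kovalevskaya system in $(g,\partial g,\dot g,\beta)$, with initial data given by $g_0=g$, $\dot g_0=-2\varepsilon g(A\cdot,\cdot)$ and $\beta_0=0$. The local solutions are unique, and so they glue.
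\end{proof}

By means of the normal exponential map, every analytic soliton that induces $(g,A)$ and has $B|_M=0$ is identified with this one.

Now let $h$, $B$ and $\Psi$ be arbitrary. Set $\nabla'=\nabla-\beta$ and $L=\nabla'\Psi$, and let $d'$ be the exterior covariant derivative of $\nabla'$. Then $d'L=R\Psi-d\beta\otimes\Psi$. Since $d\beta(Y,X)=(\Lie_Bh)(X,Y)-2h(\nabla_XB,Y)$, equation \eqref{eqn:ricci} with $\lambda=0$ gives
\begin{equation}\label{eqn:key}
\sum_k\epsilon_ke_k\cdot d'L(e_k,X)=\tfrac12K(X)\cdot\Psi+2(\nabla_XB)\cdot\Psi.
\end{equation}

\begin{theorem}\label{thm:soliton}
Given an analytic weakly harmful structure with $\lambda=0$, let $(Z,h,B)$ be the soliton of Lemma~\ref{lemma:soliton}. Then $\Psi$ extends to a spinor on $Z$ such that
\[\nabla\Psi=\beta\otimes\Psi,\qquad B\cdot\Psi=0.\]
Moreover, $B=0$ if and only if the structure is harmful.
\end{theorem}
\begin{proof}
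Extend $\Psi$ by $\nabla'$-parallel transport along the $t$-lines, so that $L(\partial_t)=0$. Put $\chi=B\cdot\Psi$. The right-hand side of \eqref{eqn:key} equals $2\nabla'_X\chi-2B\cdot L(X)$. In coordinates on $M$, write $L_j=L(\partial_j)$. Taking $X=\partial_j$ and $X=\partial_t$, and summing over repeated indices, we find
\[
\begin{cases}
\varepsilon\nu\cdot\nabla'_tL_j=-g^{ik}\partial_k\cdot(\nabla'_iL_j-\nabla'_jL_i)+2\nabla'_j\chi-2B\cdot L_j\\
2\nabla'_t\chi=-g^{ij}\partial_i\cdot\nabla'_tL_j.
\end{cases}
\]
Multiplication by $\nu$ is invertible. Substituting the first equation in the second, we obtain a linear homogeneous Cauchy--Kovalevskaya system for $(L,\chi)$. Both vanish at $t=0$, by \eqref{eqn:weak} and $B|_M=0$, so they vanish identically.

If $B=0$, then $J=2\nabla_\nu B=0$. If $J=0$, Koiso's theorem gives a Ricci-flat metric inducing $(g,A)$, and $B=0$ by uniqueness.
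\end{proof}

We can now give a necessary and sufficient condition for the existence of an analytic extension.

\begin{theorem}\label{thm:criterion}
Let an analytic weakly harmful structure be given on $M$.
\begin{itemize}
\item If $\lambda=0$, let $(Z,h,B,\Psi)$ be as in Theorem~\ref{thm:soliton}. Then $S\mapsto h+2S$ is a bijection from the germs along $M$ of analytic sections of $S^2N$ satisfying
\begin{equation}\label{eqn:linear}
\Div S=-2\beta,\qquad S=O(t^2)
\end{equation}
to the analytic extensions of the structure.
\item If $\lambda\neq0$, let $(Z,h,B,\Psi)$ be obtained by applying Theorem~\ref{thm:soliton} to $\hat M$, and put $\xi=r\partial_r+t\partial_t$. Then the analytic extensions of $M$ correspond bijectively to those solutions of \eqref{eqn:linear} along $\hat M$ that also satisfy the linear equations
\begin{equation}\label{eqn:linearcone}
\Lie_\xi(h+2S)=2(h+2S),\qquad d\bigl((h+2S)(\xi,\cdot)\bigr)=0.
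\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Let $\lambda=0$. By Lemma~\ref{lemma:KS}, every solution of \eqref{eqn:linear} gives an extension.

Conversely, let $(Z',h',\Psi)$ be an analytic extension, with Levi-Civita connection $\nabla$. For a section $S$ of $S^2N$, let $K(S)$ be the tensor $K$ of the metric $h'_S$ and the one-form $\beta=\frac12\Div S$. We claim that $K(S)=0$ has a unique analytic solution vanishing to second order along $M$.

By Lemma~\ref{lemma:KS}, $\nabla^S\Psi=\beta\otimes\Psi$ and $B\in N$. Thus $L=0$ and $\nabla^S_XB\in N$, and \eqref{eqn:key} shows that $K(S)$ is a section of $S^2N$. Modulo terms depending only on $S$ and $\nabla S$,
\[\Ric(h'_S)_{ij}\equiv(h'_S)^{ab}\bigl(-\nabla_a\nabla_bS_{ij}+\nabla_a\nabla_iS_{bj}+\nabla_a\nabla_jS_{bi}-\nabla_i\nabla_jS_{ab}\bigr).\]
Here $(h'_S)^{ab}=h'^{ab}-2S^{ab}$, and all covariant derivatives of $S$ lie in $S^2N$. Hence the last term vanishes, and the middle two reduce to
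\[\nabla_i(\Div S)_j+\nabla_j(\Div S)_i\equiv2(\Lie_Bh'_S)_{ij}.\]
It follows that
\[K(S)=-(h'_S)^{ab}\nabla_a\nabla_bS+F(S,\nabla S)\]
with $F$ analytic. Both $K(S)$ and the leading term lie in $S^2N$, so $F$ does too. Therefore $K(S)=0$ is a determined system for a section of $S^2N$. As $M$ is nondegenerate, it is noncharacteristic, and the claim follows from the Cauchy--Kovalevskaya theorem.

Let $S'$ be the solution. The soliton $h'_{S'}$ induces $(g,A)$ and its vector field vanishes along $M$, so we can identify it with $(Z,h,B)$. The two spinors agree, since they solve $\nabla\Psi=\beta\otimes\Psi$ with the same values on $M$. Thus $h'=h_S$ for $S=-S'$. As $\Psi$ is parallel for $h'$, Lemma~\ref{lemma:KS} gives \eqref{eqn:linear}. If $h'$ was obtained from a solution $S$ of \eqref{eqn:linear}, then $S'=-S$ by uniqueness, so the two constructions are mutually inverse.

Now let $\lambda\neq0$. Equations \eqref{eqn:linearcone} say that $\nabla^S\xi=\id$. If they hold, then near $M$ the metric $h_S$ is a cone with Euler field $\xi$, over the hypersurface $\{h_S(\xi,\xi)=\kappa^{-1}\}$, and this hypersurface is an extension of $M$. Conversely, suppose that an extension $h'$ of $\hat M$ is a cone. By the uniqueness of $S'$, its dilations are also homotheties of the soliton $h'_{S'}$. They restrict to the dilations of $\hat M$, so in the Gaussian coordinates of the soliton they are $(r,x,t)\mapsto(cr,x,ct)$. Hence the Euler field is $\xi$, and \eqref{eqn:linearcone} holds.
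\end{proof}

The first part of the following corollary is \cite[Theorem 5.4]{CS}; we recover it in order to include spinors with a vanishing chiral component.

\begin{corollary}\label{cor:dichotomy}
An analytic harmful structure has an analytic Einstein extension. For an analytic weakly harmful structure that is not harmful, exactly one of the following holds:
\begin{itemize}
\item $M^\circ$ is the complement of a nowhere dense analytic subset, and it has an analytic extension;
\item $M^\circ$ is empty, and no nonempty open subset of $M$ has an extension.
\end{itemize}
\end{corollary}
\begin{proof}
If $J=0$, the Einstein metric given by Koiso's theorem, or its cone if $\lambda\neq0$, is Ricci-flat. It is therefore the soliton of Theorem~\ref{thm:soliton}, with $B=0$, and the spinor is parallel on it.

In general, $M\setminus M^\circ$ is an analytic subset. If it is proper, apply Lemma~\ref{lemma:nullity} and Theorem~\ref{thm:smooth} to the components of $M^\circ$. If $M^\circ$ is empty and some nonempty open set extends, then $J$ vanishes on a nonempty open set by Lemmas~\ref{lemma:J} and~\ref{lemma:nullity}. By analyticity, the structure is harmful.
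\end{proof}

\section{Obstructions and admissible signatures}
In this section we construct analytic structures that do not extend, and determine the signatures in which they exist. We take $\varepsilon=1$, and denote by $\eta$ the flat metric of $\R^{p+1,q}$.

\begin{proposition}\label{prop:counter}
Let $\Psi_0$ be a nonzero spinor of $\R^{p+1,q}$ with annihilator $N$. Suppose that there are real vectors $\nu_0$ and $\zeta$ such that
\begin{equation}\label{eqn:algebraic}
\eta(\nu_0,\nu_0)=1,\qquad 0\neq N\subset\nu_0^\perp,\qquad\zeta\cdot\Psi_0=2\lambda\Psi_0.
\end{equation}
Then there is an analytic real weakly harmful structure of signature $(p,q)$ and Killing number $\lambda$, with $\Psi=\Psi_0$ at a point $o$, such that no neighbourhood of $o$ has a smooth extension. This remains true if $A$ is replaced by any other symmetric tensor for which \eqref{eqn:weak} holds.
\end{proposition}
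\begin{proof}
For $v\in N$ we have $(v\cdot\zeta+\zeta\cdot v)\cdot\Psi_0=0$, so $\zeta\in N^\perp$. Choose a basis $\{v_i\}$ of $N$ and vectors $u_i\in\nu_0^\perp$ with $\eta(u_i,v_j)=\delta_{ij}$. Define functions on $\R^{p+1,q}$ by
\[x_i=\eta(u_i,\cdot),\qquad w=\eta(\nu_0,\cdot)-\tfrac12\sum x_i^2,\qquad H=x_1w+\tfrac13x_1^3.\]
Then $v_j(w)=-x_j$ and $v_1(H)=w$. Let $S=H\,v_1^\flat\otimes v_1^\flat$. By Lemma~\ref{lemma:KS}, the constant spinor $\Psi_0$ satisfies
\[\nabla^S\Psi_0=\beta\otimes\Psi_0,\qquad\beta=\tfrac12w\,v_1^\flat,\]
relative to the metric $\eta_S$.

Near the origin $o$, set
\[\Omega=(1+\eta(\zeta,\cdot))^{-1},\qquad h=\Omega^2\eta_S,\qquad\Psi=\Omega^{1/2}\Psi_0.\]
The conformal change adds $-\frac12X\cdot\grad(\log\Omega)-\frac12X(\log\Omega)$ to the spinor connection, where the gradient and the product refer to $\eta_S$. Since $\zeta\in N^\perp$, we have $\grad(\log\Omega)=-\Omega\zeta$. Clifford multiplication for $h$ is $\Omega$ times that for $\eta_S$, so for the metric $h$ we obtain
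\[\nabla_X\Psi=\lambda X\cdot\Psi+\beta(X)\Psi.\]
Let $M$ be a small neighbourhood of $o$ in $\{w=0\}$. At $o$ we have $h=\eta$ and $T_oM=\nu_0^\perp$, so $M$ has signature $(p,q)$ and $N_o\subset T_oM$. As $\beta$ vanishes along $M$, equation \eqref{eqn:weak} holds.

We have $\tilde R\Psi=d\beta\otimes\Psi$, and $d\beta=\frac12\nu_0^\flat\wedge v_1^\flat$ at $o$. Then \eqref{eqn:ricci} gives $E(u_1)\cdot\Psi_0=\nu_0\cdot\Psi_0$, that is, $E(u_1)-\nu_0\in N$. Consequently
\[\eta(J_o,u_1)=\eta(E(u_1),\nu_0)=1,\]
so $d\tr A+\delta A\neq0$ at $o$. By Lemma~\ref{lemma:J}, there is no extension near $o$.

Suppose that \eqref{eqn:weak} also holds for $A+C$. Then $C$ takes values in $N\cap TM$, as observed in \cite[Section 2]{CRS}. Thus $C=\sum C_{ij}v_i\otimes v_j$, with $C_{ij}=C_{ji}$ and $\sum_jC_{ij}x_j=0$. The $x_j$ are part of a coordinate system on $M$ centred at $o$. Expanding the last identity at $o$, we see that the $C_{ij}$ vanish there, along with their derivatives in the remaining coordinates, and that $\partial C_{ij}/\partial x_l$ is skew in $j,l$. Being also symmetric in $i,j$, it is zero. Hence $C$ does not affect $d\tr A+\delta A$ at $o$, and the obstruction persists.
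\end{proof}

The exceptional signatures come from the following fact.

\begin{lemma}\label{lemma:eigen}
Let $F$ be an irreducible complex Clifford module of the Euclidean space $\R^d$, $d\geq0$, normalized so that unit vectors square to $1$. Every element of $F$ is fixed by some unit vector if and only if $d\in\{1,3,5\}$.
\end{lemma}
\begin{proof}
The cases $d=0,1$ are clear. For $d=3,5$, the groups $\Spin(3)=\mathrm{Sp}(1)$ and $\Spin(5)=\mathrm{Sp}(2)$ act transitively on the unit sphere of $F$, so it suffices that one nonzero element be fixed. For $d\geq2$, each unit vector fixes a subspace of half the dimension. The union of these subspaces is the image of a manifold of real dimension $d-1+2^{\lfloor d/2\rfloor}$. This is less than $\dim_\R F=2\cdot2^{\lfloor d/2\rfloor}$ unless $d=3$ or $d=5$.
\end{proof}

\begin{theorem}\label{thm:classification}
Fix $p,q$ with $p+q\geq2$, and a real or purely imaginary constant $\lambda$.
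\begin{enumerate}
\item Every analytic real weakly harmful structure of signature $(p,q)$ and Killing number $\lambda$ has an analytic extension if and only if $pq=0$, or
\[\lambda\in\R\setminus\{0\}\quad\text{and}\quad\bigl(q=1\ \text{ or }\ (p,q)\in\{(1,3),(1,5),(1,7)\}\bigr).\]
\item The same holds for imaginary structures if and only if $pq=0$, or
\[\lambda\in i\R\setminus\{0\}\quad\text{and}\quad\bigl(p=1\ \text{ or }\ (p,q)\in\{(3,1),(5,1),(7,1)\}\bigr).\]
\item Every analytic generalized Killing spinor in signature $(p,q)$ extends to a parallel spinor in signature $(p+1,q)$ if and only if $pq=0$ or $(p,q)\in\{(1,2),(1,4),(1,6)\}$.
\end{enumerate}
In all other cases there is an analytic example with a point near which no smooth extension exists, for any choice of Weingarten operator. In 1 and 2, for $n$ odd, the example can be chosen so that both chiral components have no zeros.
\end{theorem}
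\begin{proof}
Statement 2 follows from 1 by reversing the sign of the metric. By Lemma~\ref{lemma:nullity}, Theorem~\ref{thm:smooth} and Corollary~\ref{cor:dichotomy}, an analytic structure extends whenever
\begin{equation}\label{eqn:good}
m=0\quad\text{or}\quad m>\min(p,q).
\end{equation}
This always holds if $pq=0$, so from now on we assume $p,q\geq1$.

Suppose that $\lambda\in i\R$, possibly zero. Choose a unit space-like vector $\nu_0$ and a nonzero null vector $v\perp\nu_0$. The kernel of Clifford multiplication by $v$ is nonzero and invariant under $\nu_0$, so it contains a spinor $\Psi_0\neq0$ with $\nu_0\cdot\Psi_0=\pm i\Psi_0$. Its annihilator contains $v$ and is orthogonal to $\nu_0$. Thus \eqref{eqn:algebraic} holds with $\zeta=\mp2i\lambda\nu_0$, and Proposition~\ref{prop:counter} gives a counterexample. This also proves 3 for $n$ even.

If $\lambda\in\R\setminus\{0\}$ and $q=1$, then $\hat N$ lies in a bundle of signature $(p+2,1)$. Hence $m=0$, and the structure extends.

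Two cases remain, which we treat together. In each we fix a nonzero null vector $v$ and a hyperbolic plane $P$ containing it.
\begin{itemize}
\item[(a)] $\lambda\in\R\setminus\{0\}$ and $q\geq2$. Fix a unit time-like vector $z\perp P$, and set
\[F=\{\Phi\mid v\cdot\Phi=0,\ z\cdot\Phi=\Phi\},\qquad Q=(P\oplus\R z)^\perp,\qquad\zeta=2\lambda z.\]
\item[(b)] $\lambda=0$, $n$ is odd, and we consider spinors of positive chirality. Let $F$ be the space of such spinors annihilated by $v$, and set $Q=P^\perp$, $\zeta=0$.
\end{itemize}
The signature of $Q$ is $(p,d)$, with $d=q-2$ in case (a) and $d=q-1$ in case (b). Each of the two conditions defining $F$ halves the dimension, so $\dim F=2^{\lfloor(p+d-1)/2\rfloor}$. The even Clifford algebra of $Q$ acts on $F$. Every nonzero $\Phi\in F$ satisfies $\zeta\cdot\Phi=2\lambda\Phi$, and its annihilator contains $v$ and lies in $\R v\oplus Q$.

If $p\geq2$, choose orthonormal space-like vectors $\nu_0,e\in Q$, and an eigenvector $\Psi_0\in F$ of $\nu_0\cdot e$. Its annihilator $N$ is invariant under $\nu_0\wedge e$. The image of $N$ under this map is totally null and lies in a definite plane, so it is zero. Hence $N\perp\nu_0$, and \eqref{eqn:algebraic} holds.

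If $p=1$, write $Q=\R\nu_0\oplus Q^-$, with $\nu_0$ a unit space-like vector and $Q^-$ negative definite of dimension $d$. The operators $\nu_0\cdot u$, for $u\in Q^-$, make $F$ a Clifford module as in Lemma~\ref{lemma:eigen}, irreducible because of its dimension. The null lines in $Q$ are spanned by the vectors $\nu_0+u$ with $u$ a unit vector in $Q^-$, and
\[(\nu_0+u)\cdot\Phi=0\iff\nu_0\cdot u\cdot\Phi=\Phi.\]
If $d\notin\{1,3,5\}$, some $\Psi_0\in F$ therefore has annihilator $\R v$, and \eqref{eqn:algebraic} holds again. In case (b) with $d\notin\{1,3,5\}$ or $p\geq2$, the construction of Proposition~\ref{prop:counter} preserves chirality, so it yields a generalized Killing spinor.

If $p=1$ and $d\in\{1,3,5\}$, every nonzero element of $F$ has an annihilator of dimension two. Consider a structure with $m>0$, and a point $x$ in the dense set of Lemma~\ref{lemma:nullity}. Choose $0\neq v\in N_x$. In case (a), \eqref{eqn:Nhat} provides a real vector $z$ with $z\cdot\Psi_x=\Psi_x$, which is necessarily unit, time-like and orthogonal to $v$. Thus in both cases $\Psi_x$ lies in a space $F$ as above. Hence $m=2$, and \eqref{eqn:good} holds. These values of $d$ correspond to $q=3,5,7$ in case (a) and $q=2,4,6$ in case (b).

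Finally, in the counterexamples to 1 the spinor $\Psi_0$ is an eigenvector of a unit vector. For $n$ odd, both of its chiral components are therefore nonzero, and the same holds for $\Psi$ near $o$.
\end{proof}

\begin{example}
Take $\lambda=0$ and $\eta=2\,dx\,du+dy^2$, with $v_1=\partial_x$ and $\nu_0=\partial_y$. The construction of Proposition~\ref{prop:counter} gives the surface $y=\frac12x^2$ in the metric $\eta+(2xy-\frac13x^3)du^2$. Thus, near the origin, the Lorentzian metric
\[g=x^2dx^2+2\,dx\,du+\tfrac23x^3du^2\]
has an analytic generalized Killing spinor that does not extend to a parallel spinor.

Here $M^\circ=\{x\neq0\}$. On $\{x>0\}$ an extension is given by
\[2\,dx\,du+dy^2+\tfrac23(2y)^{3/2}du^2,\]
which has the same first order jet along the surface and is a divergence-free null deformation of $\eta$. Its Ricci tensor is $-(2y)^{-1/2}du^2$, and it blows up along the curve where $\partial_x$ becomes tangent to the surface.
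\end{example}

\end{document}
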